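\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\two}{\mathsf 2}
\newcommand{\as}{\mathsf\Delta^\circ_\w}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Realizing compact spaces of weight $\omega_1$ as Higson or binary coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Banakh and Protasov derived from CH that every (zero-dimensional) compact Hausdorff space of weight $\le\w_1$ is the Higson (resp.\ binary) corona of a finitary coarse space, and asked whether this holds in ZFC. We show that the two versions of the question have different answers:
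\begin{enumerate}
\item The statement on binary coronas is a theorem of ZFC.
\item The statement on Higson coronas follows from $\mathfrak b=\w_1$, but fails in the Laver model.
\end{enumerate}
The counterexample is separable, so a question of Dow and Hart on soft compactifications is also independent of ZFC.
\end{abstract}
\maketitle

\section{Introduction}

We solve the following problem of Banakh and Protasov, see \cite[Problem 9.13]{BP} and \cite[Problem 3.2]{BP2}. Throughout, compact spaces are Hausdorff and nonempty.

\begin{problem}\label{prob}
Can every (zero-dimensional) compact space of weight $\le\w_1$ be realized as the Higson (resp.\ binary) corona of a countable finitary coarse space?
\end{problem}

Our results are these:
\begin{itemize}
\item in ZFC, every zero-dimensional compact space of weight $\le\w_1$ is the binary corona of a countable finitary coarse space;
\item under $\mathfrak b=\w_1$, every compact space of weight $\le\w_1$ is the Higson corona of such a coarse space, and for compact spaces of cardinality $\le\w_1$ this is true in ZFC;
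\item in the Laver model, where $\mathfrak b=\w_2$, some separable zero-dimensional compact space of weight $\w_1$ is not the Higson corona of any finitary coarse space, countable or not.
\end{itemize}

An affirmative answer to Problem~\ref{prob} was known under $\mathfrak p>\w_1$ and under CH \cite[\S9]{BP}. The second case rests on the theorem of Dow and Hart \cite{DH} that under CH all compact spaces of weight $\le\w_1$ are remainders of soft compactifications of $\w$. They also showed that the ordered space $\w_1+1+\w_1^*$ consistently is not such a remainder. This did not decide Problem~\ref{prob}, because that space is a Higson corona in ZFC \cite[Proposition 9.15]{BP}.

Section~\ref{s:soft} reduces the problem to a question on pairs of sequences. In Section~\ref{s:thread} we describe two constructions of compactifications, from which the positive results are derived in Sections~\ref{s:b} and~\ref{s:binary}. Section~\ref{s:Laver} contains the forcing argument, and Section~\ref{s:example} the counterexample. The consequences are collected in Section~\ref{s:final}.

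\section{Soft compactifications and parallel sequences}\label{s:soft}

We follow \cite{BP} for coarse spaces and \cite{Blass} for the cardinals $\mathfrak p,\mathfrak t,\mathfrak b$. ``Almost all'' means ``all but finitely many''. A function {\em tends to zero on} a set $A$ if for every $\e>0$ its absolute value is $<\e$ at almost all points of $A$.

A coarse space $(X,\E)$ is {\em finitary} if $\sup_{x\in X}|E[x]|<\w$ for each $E\in\E$. When all balls $E[x]$ are finite, a bounded function $f:X\to\IR$ is {\em slowly oscillating} if $\mathrm{diam}\,f(E[x])$ tends to zero on $X$ for each $E\in\E$. These are exactly the functions that extend continuously to the {\em Higson compactification} of $X$, whose remainder is the {\em Higson corona}. Functions with values in $\two=\{0,1\}$ give rise in the same way to the zero-dimensional {\em binary compactification} and the {\em binary corona}.

\begin{definition}[\cite{BP}]
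Let $M\in\{\IR,\two\}$. A compactification $Y$ of a discrete space $X$ is {\em $M$-soft} if for every bounded $f:X\to M$ without a continuous extension to $Y$ there is a homeomorphism $g$ of $Y$, fixing each point of $Y\setminus X$, such that $f\circ g-f$ does not tend to zero on $X$. An {\em $M$-soft corona} is a space homeomorphic to the remainder of an $M$-soft compactification of $\w$.
\end{definition}

We use the following facts from \cite[7.2, 9.3, 9.4, 9.5]{BP}.

\begin{theorem}[Banakh, Protasov]\label{t:BP} Let $K$ be a compact space.
\begin{enumerate}
\item $K$ is the Higson corona of a countable finitary coarse space if and only if it is an $\IR$-soft corona.
\item A zero-dimensional $K$ is the binary corona of such a coarse space if and only if it is a $\two$-soft corona.
\item Every $\IR$-soft corona is a $\two$-soft corona.
\item If $w(K)\le\w_1<\mathfrak p$, then $K$ is an $\IR$-soft corona.
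\end{enumerate}
\end{theorem}

\begin{definition}
Sequences $(x_n)$, $(y_n)$ in a compact space $Y$ are {\em parallel} if all cluster points of the sequence of pairs $(x_n,y_n)$ lie on the diagonal of $Y^2$. Equivalently, $\varphi(x_n)-\varphi(y_n)\to0$ for all $\varphi\in C(Y)$.

If $Y$ is a compactification of a discrete space $X$, then a bounded function $f:X\to\IR$ is {\em $Y$-invariant} if $f(x_n)-f(y_n)\to0$ for all parallel finite-to-one sequences $(x_n)$, $(y_n)$ in $X$.
\end{definition}

\begin{lemma}\label{l:inv}
If every $Y$-invariant function $f:X\to M$ extends continuously to $Y$, then $Y$ is $M$-soft.
\end{lemma}

\begin{proof}
If a bounded $f:X\to M$ does not extend, then there are $\e>0$ and parallel finite-to-one sequences with $|f(x_n)-f(y_n)|\ge\e$. Passing to a subsequence, make the doubletons $\{x_n,y_n\}$ disjoint. Let $g$ interchange $x_n$ with $y_n$ for all $n$ and fix the other points of $Y$. For $\varphi\in C(Y)$ the function $\varphi\circ g-\varphi$ vanishes off $X$ and tends to zero on $X$, so it is continuous. Hence $g$ is a homeomorphism, and it is as required.
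\end{proof}

\section{Compactifications generated by threads}\label{s:thread}

A {\em scale} on a compact space $Y$ is a family $(d_\alpha)_{\alpha<\w_1}$ of continuous pseudometrics, bounded by $1$, which separates points and has the property that for $\alpha<\beta$ there is a constant $C$ with $d_\alpha\le Cd_\beta^2$. In particular $d_\alpha\le Cd_\beta$, and $d_\alpha(x,y)\le d_\beta(x,y)$ whenever $d_\beta(x,y)$ is small enough.

Every compact space of weight $\le\w_1$ has a scale. Take a point-separating family $(e_\alpha)_{\alpha<\w_1}$ of continuous pseudometrics bounded by $1$, and put
\begin{equation}\label{eq:scale}
d_0=e_0,\qquad d_\beta=\Big(\tfrac12e_\beta+\sum_{\alpha<\beta}c_{\alpha\beta}d_\alpha\Big)^{1/2},
\end{equation}
where $c_{\alpha\beta}>0$ and $\sum_{\alpha<\beta}c_{\alpha\beta}=\frac12$. A pseudometric on $Y$ and the corresponding maximum pseudometric on $Y^2$ are denoted by the same letter.

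A {\em thread} on a countably infinite set $Z$ is a family of maps $h_\alpha:Z\to Y$, $\alpha<\w_1$, such that $d_\alpha(h_\alpha(z),h_\beta(z))$ tends to zero on $Z$ whenever $\alpha<\beta$. This device comes from the proof of Parovichenko's theorem by B{\l}aszczyk and Szyma\'nski \cite{BS}, see also \cite{DH}. We extend each $h_\alpha$ to $Y\sqcup Z$ by the identity on $Y$.

\begin{lemma}\label{l:thread}
A thread determines a compact topology on $Y\sqcup Z$ in which $Y$ is a subspace, the points of $Z$ are isolated, and the pseudometrics $d_\alpha(a,b):=d_\alpha(h_\alpha(a),h_\alpha(b))$ are continuous. If a closed set $K\subseteq Y$ contains the cluster points of all the families $(h_\alpha(z))_{z\in Z}$, then it contains all accumulation points of $Z$.
\end{lemma}

\begin{proof}
Let $\pi_\alpha:Y\to Y_\alpha$ be the metric quotient of $(Y,d_\alpha)$, and let $Z\cup\{\infty\}$ be the one-point compactification of $Z$. Identify $Y\sqcup Z$ with a subspace of $(Z\cup\{\infty\})\times\prod_\alpha Y_\alpha$ via
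$$y\mapsto(\infty,(\pi_\alpha (y))_\alpha),\qquad z\mapsto(z,(\pi_\alpha h_\alpha(z))_\alpha).$$
It suffices to check that every free ultrafilter on $Z$ converges to a point of $K$ (one may always take $K=Y$). Let $y_\alpha\in K$ be the limit of $h_\alpha$ along this ultrafilter. Since $d_\alpha(y_\alpha,y_\beta)=0$ for $\alpha<\beta$, the nonempty closed sets $\{y\in K:d_\alpha(y,y_\alpha)=0\}$ decrease. Their common point is the required limit.
\end{proof}

The first construction attaches to a compactification a new countable set, different parts of which are parallel to different parts of the old one.

\begin{lemma}\label{l:glue}
Let $Y$ be a compactification of $\w$ with remainder $K$ and scale $(d_\alpha)$. Let $Z$ be a countably infinite set, let $u,v:Z\to\w$, and let $G_\alpha\subseteq W_\alpha\subseteq Z$ for $\alpha<\w_1$. Assume that
\begin{itemize}
\item $W_\alpha\subseteq^*W_\beta$ for $\alpha<\beta$;
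\item $u$ is finite-to-one, and $v$ is finite-to-one on each $W_\alpha$;
\item $d_\alpha(u(z),v(z))$ tends to zero on $G_\alpha$.
\end{itemize}
Then $Y$ is a subspace of a compactification $\tilde Y=Y\sqcup Z$ of $\w\sqcup Z$ such that for every $\tilde Y$-invariant function $f$:
\begin{enumerate}
\item[(a)] $f-f\circ v$ tends to zero on each $G_\alpha$;
\item[(b)] $f-f\circ u$ tends to zero on each subset of $Z$ that is almost disjoint from all $W_\alpha$;
\item[(c)] if $f\res\w$ extends continuously to $Y$, then $f$ extends continuously to $\tilde Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $A\subseteq Z$ {\em $\alpha$-small} if $d_\alpha(u(z),v(z))$ tends to zero on $A$. We recursively choose sets $S_\beta$ with $G_\beta\subseteq S_\beta\subseteq W_\beta$ so that, for $\alpha<\beta$, we have $S_\alpha\subseteq^*S_\beta$ and $S_\beta\setminus S_\alpha$ is $\alpha$-small. At step $\beta$, each of the sets $G_\beta$ and $S_\xi$ ($\xi<\beta$) is almost disjoint from each of the sets
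$$Z\setminus W_\beta\quad\mbox{and}\quad\{z\in Z\setminus S_\alpha:d_\alpha(u(z),v(z))\ge2^{-k}\}\quad(\alpha<\beta,\ k\in\w).$$
Both families are countable, so some set $S$ almost contains all members of the first and is almost disjoint from all members of the second. Put $S_\beta=(S\cap W_\beta)\cup G_\beta$.

Let $h_\alpha$ equal $v$ on $S_\alpha$ and $u$ on $Z\setminus S_\alpha$. These finite-to-one maps form a thread. By Lemma~\ref{l:thread} it determines a compact space $\tilde Y$ in which $Z$ accumulates only at points of $K$. Let $(z_n)$ be an injective sequence in $Z$. If it lies in some $S_\alpha$, then for each $\beta\ge\alpha$ we have $d_\beta(z_n,v(z_n))=0$ for almost all $n$, so it is parallel to $(v(z_n))$. If it is almost disjoint from all $S_\alpha$, then it is likewise parallel to $(u(z_n))$. This gives (a) and (b).

In the situation of (c), use the Tietze theorem to extend $f\res\w$ to some $\varphi\in C(\tilde Y)$. The function $f-\varphi$ is invariant and vanishes on $\w$. Every infinite subset of $Z$ contains a sequence of one of the two kinds above, so $f-\varphi$ tends to zero on $Z$. Hence $f$ extends continuously.
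\end{proof}

The second construction approximates the equivalence relations of a scale by finite graphs.

\begin{lemma}\label{l:rich}
Let $K$ be a compact space of weight $\le\w_1$. There are a compactification $Y$ of $\w$ with remainder $K$, a scale $(d_\alpha)$ on $Y$, a partition of $\w$ into consecutive nonempty finite intervals $Q_n$, and sets $\Gamma_\alpha(n)\subseteq Q_n^2$ such that for every $\alpha<\w_1$ the set
$$R_\alpha=\{(p,q)\in K^2:d_\alpha(p,q)=0\}$$
has the following properties:
\begin{enumerate}
\item all accumulation points of $\bigcup_n\Gamma_\alpha(n)$ belong to $R_\alpha$;
\item every neighborhood in $Y^2$ of a point of $R_\alpha$ meets $\Gamma_\alpha(n)$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a scale $(\rho_\alpha)$ on $K$ with $\rho_0=0$, and let $R_\alpha\subseteq K^2$ be the zero set of $\rho_\alpha$. Let $P$ be the disjoint union of sets $P_n$ with $|P_n|=n+1$. We construct maps $s_\beta:P\to K^2$ so that, with $A_\xi=s_\xi^{-1}(R_\xi)$,
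\begin{itemize}
\item[(i)] $\rho_\alpha(s_\alpha(z),s_\beta(z))$ tends to zero on $P$ for $\alpha<\beta$;
\item[(ii)] $|\{z\in A_\xi\cap P_n:\rho_\beta(s_\beta(z),r)<\e\}|\to\infty$ for all $\xi\le\beta$, $r\in R_\xi$ and $\e>0$.
\end{itemize}
The map $s_0$ is arbitrary; note that $R_0=K^2$ and $A_0=P$.

Let $\beta>0$. For $\xi\le\beta$ fix a countable $\rho_\beta$-dense set $C_\xi\subseteq R_\xi$. Let $(\xi_j,r_j)_{j\in\w}$ list, with infinitely many repetitions, the pairs $(\xi,r)$ with $\xi<\beta$, $r\in C_\xi$, and the pairs $(0,r)$ with $r\in C_\beta$. Put $\alpha_k=\max_{j\le k}\xi_j$. For a fixed $k$, the inductive assumptions imply that for almost all $n$:
\begin{itemize}
\item $\rho_{\xi_i}(s_{\xi_i}(z),s_{\alpha_k}(z))<2^{-k}$ for all $i\le k$ and $z\in P_n$;
\item there are distinct points $z_j\in A_{\xi_j}\cap P_n$, $j\le k$, with $\rho_{\xi_i}(s_{\alpha_k}(z_j),r_j)<2^{-k}$ for all $i,j\le k$.
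\end{itemize}
Choose $k(n)\to\infty$ so slowly that both statements hold with $k=k(n)$ for almost all $n$. For these $n$ put $s_\beta(z_j)=r_j$ for $j\le k(n)$, and $s_\beta=s_{\alpha_{k(n)}}$ on the rest of $P_n$. On the finitely many remaining points $s_\beta$ is arbitrary. Then (i) follows from the triangle inequality, and (ii) from the choice of the list. For $\xi=\beta$ one uses that $z_j\in A_\beta$ whenever $r_j\in C_\beta$.

The coordinates of the maps $s_\alpha$ form a thread $P\times2\to K$. Let $Y=K\sqcup(P\times2)$ be the compact space given by Lemma~\ref{l:thread}. Put
$$Q_n=P_n\times2,\qquad\Gamma_\alpha(n)=\{((z,0),(z,1)):z\in A_\alpha\cap P_n\}.$$
The extended pseudometric $\rho_\alpha$ vanishes on $\Gamma_\alpha(n)$, which gives (1). Let $O$ be an open neighborhood of $r\in R_\alpha$. By compactness, $O\supseteq\{r'\in K^2:\rho_\beta(r',r)=0\}$ for some $\beta\ge\alpha$. By (ii) we can choose $\gamma_n\in\Gamma_\alpha(n)$, for almost all $n$, with $\rho_\beta(\gamma_n,r)\to0$. All cluster points of $(\gamma_n)$ lie in $O$, which gives (2). For $\alpha=0$ this shows that $P\times2$ is dense in $Y$.

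Identify $P\times2$ with $\w$ so that the $Q_n$ become consecutive intervals. Let $e\le1$ be a continuous pseudometric on $Y$ whose zero set is the union of $K^2$ and the diagonal. Formula \eqref{eq:scale} with $e_\alpha=\max\{e,\rho_\alpha\}$ yields a scale on $Y$ in which the zero set of $d_\alpha\res K^2$ is $R_\alpha$.
\end{proof}

\section{Higson coronas under $\mathfrak b=\w_1$}\label{s:b}

\begin{theorem}\label{t:b}
If $\mathfrak b=\w_1$, then every compact space $K$ of weight $\le\w_1$ is an $\IR$-soft corona.
\end{theorem}

\begin{proof}
Take $Y$, $d_\alpha$, $Q_n$, $\Gamma_\alpha(n)$ from Lemma~\ref{l:rich}. For $\alpha<\beta$ put
$$
\begin{aligned}
\eta_{\alpha\beta}(n)&=\sup\{d_\beta((x,y),\Gamma_\alpha(m)):m,x,y\in\w\setminus n,\ d_\alpha(x,y)\le2^{-n}\},\\
\eta'_\beta(n)&=\sup\{d_\beta(x,y)+d_\beta(x,Q_m):(x,y)\in\Gamma_\beta(n),\ m\ge n\},
\end{aligned}
$$
where $\sup\emptyset=0$ and the distance to $\emptyset$ is $1$; the second formula is used for $\beta=0$ as well. These sequences tend to zero. Indeed, pairs $(x,y)$ chosen as in the first line for $n\to\infty$ can cluster only at points of $R_\alpha$, and every $d_\beta$-ball about such a point meets almost all $\Gamma_\alpha(m)$. For the second line use Lemma~\ref{l:rich}(1) and the fact that every neighborhood of a point of $K$ meets almost all $Q_m$. Choose a sequence $\eta_\beta(n)\to0$ that eventually majorizes $\eta'_\beta$ and each of the countably many $\eta_{\alpha\beta}$, $\alpha<\beta$.

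Fix an unbounded $\le^*$-increasing sequence $(g_\beta)_{\beta<\w_1}$ of increasing functions in $\w^\w$. Apply Lemma~\ref{l:glue} to
$$Z=\{(x,y)\in\w^2:x<y\},\qquad u(x,y)=y,\qquad v(x,y)=x,$$
and the sets $W_\beta=\{(x,y)\in Z:y\le g_\beta(x)\}$ and
$$G_\beta=\bigcup_{n\in\w}\{(x,y):n\le x<y\le g_\beta(n),\ d_\beta(x,y)\le\eta_\beta(n)\}.$$
Let $f$ be a $\tilde Y$-invariant function and $\e>0$. By Lemmas~\ref{l:inv} and~\ref{l:glue}(c), it suffices to show that $f\res\w$ has oscillation $\le4\e$ at every point of $K$.

Each column $v^{-1}(x)$ is almost disjoint from all $W_\beta$. So Lemma~\ref{l:glue}(b) gives a number $h(x)\ge x$ such that $|f(x,y)-f(y)|<\e/2$ for $y>h(x)$. Combining this with Lemma~\ref{l:glue}(a), we see that for every $\beta$ and almost all $n$,
\begin{equation}\label{eq:far}
\mbox{if $n\le x$, \ $h(x)<y\le g_\beta(n)$ \ and \ $d_\beta(x,y)\le\eta_\beta(n)$, \ then \ $|f(x)-f(y)|<\e$.}
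\end{equation}

\begin{claim}
There are $\alpha<\w_1$ and an infinite set $N\subseteq\w$ such that $|f(x)-f(y)|<2\e$ for all $n\in N$ and $(x,y)\in\Gamma_\alpha(n)$.
\end{claim}

\begin{proof}
Choose $m(n)\ge n$ with $\min Q_{m(n)}>\max h(Q_n)$. For some $\alpha$ we have $g_\alpha(n)>\max Q_{m(n)}$ for infinitely many $n$. Take a large $n$ of this kind and $(x,y)\in\Gamma_\alpha(n)$. Some $z\in Q_{m(n)}$ is within $d_\alpha$-distance $\eta'_\alpha(n)\le\eta_\alpha(n)$ of both $x$ and $y$. Apply \eqref{eq:far} to $(x,z)$ and $(y,z)$.
\end{proof}

Suppose that the oscillation of $f\res\w$ exceeds $4\e$ at a point of $K$. Then for every $n$ there are integers $x_n,y_n\ge n$ with $d_\alpha(x_n,y_n)\le2^{-n}$ and $|f(x_n)-f(y_n)|>4\e$. Choose $l(n)\in N\setminus n$ with $\min Q_{l(n)}>\max\{h(x_n),h(y_n)\}$. Then choose $\beta>\alpha$ such that $g_\beta(n)>\max Q_{l(n)}$ for infinitely many $n$. For a large $n$ of this kind, some $(x',y')\in\Gamma_\alpha(l(n))$ satisfies
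$$\max\{d_\beta(x_n,x'),d_\beta(y_n,y')\}\le\eta_{\alpha\beta}(n)\le\eta_\beta(n).$$
Now \eqref{eq:far} and the Claim give $|f(x_n)-f(y_n)|<\e+2\e+\e$, a contradiction.
\end{proof}

\section{Binary coronas in ZFC}\label{s:binary}

By Rothberger's theorem, $\mathfrak p=\w_1$ implies $\mathfrak t=\w_1$, see \cite[\S6]{Blass}. So the only case not covered by Theorems~\ref{t:BP}(4) and~\ref{t:b} is $\mathfrak t=\w_1<\mathfrak b$. There we use a variant of the tight gaps of Nyikos and Vaughan \cite{NV}, which were applied to softness in \cite[Proposition 9.15]{BP}. The passage from a tower to a path in a tree, and then to a cut in a linear order, is an idea taken from Malliaris and Shelah \cite{MS}.

\begin{lemma}\label{l:gap}
Assume $\mathfrak t=\w_1<\mathfrak b$. There are functions $l_\alpha\le r_\alpha<L$ in $\w^\w$, $\alpha<\w_1$, such that
\begin{enumerate}
\item $l_\alpha\le^*l_\beta$ and $r_\beta\le^*r_\alpha$ for $\alpha<\beta$;
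\item no function $c$ on an infinite set $I\subseteq\w$ satisfies $l_\alpha\res I\le^*c\le^*r_\alpha\res I$ for all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(T_\alpha)_{\alpha<\w_1}$ be a $\subseteq^*$-decreasing sequence of infinite subsets of $\w$ with no infinite pseudointersection. As $\mathfrak b>\w_1$, there is a partition of $\w$ into finite intervals $J_n$ such that each $T_\alpha$ meets almost all $J_n$. After finite changes, each $T_\alpha$ meets all $J_n$.

We choose enumerations $\sigma_\alpha(n)$ of the sets $J_n\setminus T_\alpha$, without repetitions, so that for $\alpha<\beta$ the sequence $\sigma_\beta(n)$ extends $\sigma_\alpha(n)$ for almost all $n$. At step $\beta$, write $\beta$ as an increasing union of finite sets $F_k$ with $F_0=\emptyset$. Given $n$, take the largest $k\le n$ for which the sequences $\sigma_\alpha(n)$, $\alpha\in F_k$, are pairwise comparable and avoid $T_\beta$. Let $\sigma_\beta(n)$ extend all of them. This works because $k\to\infty$ as $n\to\infty$.

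Number the $L(n)=|J_n|!$ enumerations of $J_n$ in lexicographic order, starting from $0$. Those that extend $\sigma_\alpha(n)$ form an interval $[l_\alpha(n),r_\alpha(n)]$, and each of them ends with a point of $T_\alpha$. Condition (1) is clear. If an integer-valued $c$ violated (2), then the last terms of the enumerations numbered $c(n)$, $n\in I$, would form an infinite pseudointersection of the sets $T_\alpha$.
\end{proof}

Let $Y$ be a compactification of $\w$ with a scale $(d_\alpha)$, and let $(k_n)$ be an increasing sequence of integers with $k_n>n$. For a real function $f$ whose domain includes $\w$, put
$$N_\alpha(f,\e)=\{n\in\w:\exists x,y\in[n,k_n]\ \ (d_\alpha(x,y)\le4^{-n}\mbox{ and }|f(x)-f(y)|\ge\e)\}.$$
Observe that $N_\beta(f,\e)\subseteq^*N_\alpha(f,\e)$ for $\alpha<\beta$.

\begin{lemma}\label{l:window}
Assume $\mathfrak t=\w_1<\mathfrak b$ and let $M\in\{\IR,\two\}$. Suppose that for every $Y$-invariant $f:\w\to M$ without a continuous extension to $Y$ there is $\e>0$ such that the sets $N_\alpha(f,\e)$, $\alpha<\w_1$, have an infinite pseudointersection. Then $Y\setminus\w$ is an $M$-soft corona.
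\end{lemma}

\begin{proof}
With the functions of Lemma~\ref{l:gap}, apply Lemma~\ref{l:glue} to
$$Z=\{(n,i,x,y)\in\w^4:i<L(n),\ x,y\in[n,k_n]\},\quad u(n,i,x,y)=x,\quad v(n,i,x,y)=y,$$
$$W_\alpha=\{(n,i,x,y)\in Z:i\ge r_\alpha(n)\},\qquad G_\alpha=\{(n,i,x,y)\in W_\alpha:d_\alpha(x,y)\le4^{-n}\}.$$
Suppose that a $\tilde Y$-invariant $M$-valued function $f$ has no continuous extension. Then $f\res\w$ is $Y$-invariant and has no continuous extension either. So there are $\e>0$ and an infinite pseudointersection $I$ of the sets $N_\alpha(f,\e)$. Put
$$C=\{z\in Z:|f(z)-f(u(z))|\ge\e/2\}.$$

Fix $\alpha$. The set $\{(n,i,x,y)\in Z:i<l_\alpha(n)\}$ is almost disjoint from all $W_\beta$, so by Lemma~\ref{l:glue}(b) it has finite intersection with $C$. By Lemma~\ref{l:glue}(a), for almost all $n\in I$ the set $C$ contains a point of the form $(n,r_\alpha(n),x,y)$. Hence the function
$$c(n)=\min\{i:(n,i,x,y)\in C\mbox{ for some }x,y\},$$
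which does not depend on $\alpha$, satisfies $l_\alpha(n)\le c(n)\le r_\alpha(n)$ for almost all $n\in I$. This contradicts Lemma~\ref{l:gap}. By Lemma~\ref{l:inv}, $\tilde Y$ is $M$-soft.
\end{proof}

\begin{theorem}\label{t:two}
Every compact space $K$ of weight $\le\w_1$ is a $\two$-soft corona.
\end{theorem}

\begin{proof}
We may assume $\mathfrak t=\w_1<\mathfrak b$. Take a compactification $Y$ of $\w$ with remainder $K$ and a scale $(d_\alpha)$, say from Lemma~\ref{l:rich}. Each $d_\alpha$ is totally bounded and $\mathfrak b>\w_1$. So we can choose $(k_n)$ such that for every $\alpha$ and almost all $n$,
\begin{equation}\label{eq:net}
\mbox{each integer $x>n$ is within $d_\alpha$-distance $4^{-n-1}$ of a point of $[n+1,k_n]$.}
\end{equation}
Let $f:\w\to\two$ have no continuous extension to $Y$, and write $N_\alpha=N_\alpha(f,1)$. By Lemma~\ref{l:window}, it suffices to find an infinite pseudointersection of these sets.

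\begin{claim} Each $N_\alpha$ is infinite. \end{claim}

\begin{proof}
Otherwise take $n$ such that $N_\alpha\subseteq n$ and \eqref{eq:net} holds from $n$ on. If $k_{m-1}<x\le k_m$ with $m>n$, then some $x'\in[m,k_{m-1}]$ has $d_\alpha(x,x')\le4^{-m}$, and $f(x')=f(x)$ because $m\notin N_\alpha$. Iterating, for each $x\ge n$ we find $x^*\in[n,k_n]$ with $f(x^*)=f(x)$ and $d_\alpha(x,x^*)\le\frac134^{-n}$. Since $n\notin N_\alpha$, it follows that $f(x)=f(y)$ whenever $x,y\ge n$ and $d_\alpha(x,y)\le\frac134^{-n}$. Thus $f$ extends continuously, a contradiction.
\end{proof}

If all $N_\alpha$ are cofinite, then $\w$ is a pseudointersection. Otherwise, for some $\alpha$ the set
$$I=\{n+1:n\notin N_\alpha,\ n+1\in N_\alpha\}$$
is infinite. It remains to check that $I\subseteq^*N_\beta$ for $\beta>\alpha$. Let $n+1\in I$ be large, and let $x,y$ witness that $n+1\in N_\alpha$. By \eqref{eq:net} there are $x',y'\in[n+1,k_n]$ with $d_\beta(x,x')\le4^{-n-1}$ and $d_\beta(y,y')\le4^{-n-1}$. As $n$ is large, the same bounds hold for $d_\alpha$. Hence $d_\alpha(x',y')\le4^{-n}$, and $f(x')=f(y')$ because $n\notin N_\alpha$. Since $f(x)\ne f(y)$, one of the pairs $(x,x')$, $(y,y')$ witnesses that $n+1\in N_\beta$.
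\end{proof}

The same lemma extends the result of \cite{BP} on $\w_1+1+\w_1^*$ to all compact spaces of that cardinality.

\begin{theorem}\label{t:card}
Every compact space $K$ of cardinality $\le\w_1$ is an $\IR$-soft corona.
\end{theorem}

\begin{proof}
Since $w(K)\le|K|$, we may again assume $\mathfrak t=\w_1<\mathfrak b$ and take $Y$ and $(d_\alpha)$ as above. A sequence in a compact space without convergent subsequences has at least $\mathfrak c$ cluster points, and $|Y|<\mathfrak c$. So $Y$ is sequentially compact.

For each $p\in K$ that is the limit of a sequence from $\w$, fix one such sequence. Let $x(\alpha,p,n)\ge n$ be a term of it within $d_\alpha$-distance $\frac124^{-n}$ of $p$. Choose $(k_n)$ eventually dominating all the functions $x(\alpha,p,\cdot)$.

Let $f:\w\to\IR$ be $Y$-invariant. Any two sequences converging to $p$ are parallel, so $f$ has one and the same limit $\bar f(p)$ along all of them. If $f$ has no continuous extension, then for some $\e>0$ it has oscillation $>2\e$ at a point of $K$. Given $\alpha$, choose integers $x_j,y_j\ge j$ with $d_\alpha(x_j,y_j)\to0$ and $|f(x_j)-f(y_j)|>2\e$. We may assume that $x_j\to p$ and $y_j\to q$. Then $d_\alpha(p,q)=0$ and $|\bar f(p)-\bar f(q)|\ge2\e$. The points $x(\alpha,p,n)$ and $x(\alpha,q,n)$ show that $N_\alpha(f,\e)$ is cofinite, and Lemma~\ref{l:window} applies.
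\end{proof}

\section{Parallel sequences in the Laver model}\label{s:Laver}

Let $V$ satisfy CH, let $(\IP_\gamma)_{\gamma\le\w_2}$ be the countable support iteration of the Laver forcing $\IL$, and let $V_\gamma$ be the extension by $\IP_\gamma$. The {\em Laver model} is $V_{\w_2}$. It is known to contain infinite compact spaces of weight $\w_1$ without nontrivial convergent sequences \cite{BD}; for related results on Stone spaces of ground model algebras, see \cite{SZ}. We need a stronger property, which concerns parallel sequences and also involves the isolated points of an arbitrary compactification.

Stronger conditions are smaller. A {\em pure extension} of a Laver tree is a Laver subtree with the same stem. Let $T\langle0\rangle,T\langle1\rangle,\dots$ be the canonical enumeration of the nodes of $T$ from the stem on. We write $S\le_nT$ if $S\subseteq T$ and $S\langle i\rangle=T\langle i\rangle$ for $i\le n$. For finite $F\subseteq\gamma$ and $p,q\in\IP_\gamma$, we write $q\le_{F,n}p$ if $q\le p$ and $q\res\xi\Vdash q(\xi)\le_np(\xi)$ for $\xi\in F$. The following standard facts are due to Laver \cite{Laver}.
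\begin{itemize}
\item[(L1)] For every statement, each $T\in\IL$ has a pure extension deciding it.
\item[(L2)] For $T\in\IL$ and $n\in\w$ there is a maximal antichain $T^0,\dots,T^n$ below $T$, with stems $T\langle0\rangle,\dots,T\langle n\rangle$, such that $\bigcup_{i\le n}S^i\le_nT$ for any pure extensions $S^i$ of $T^i$.
\item[(L3)] If $p\Vdash\dot a\in A$ for a finite set $A$, then there are $q\le_{F,n}p$ and $A'\subseteq A$ with $|A'|\le(n+1)^{|F|}$ and $q\Vdash\dot a\in A'$.
\item[(L4)] For $\xi\le\gamma$, the forcing $\IP_\gamma$ embeds densely in a two-step iteration $\IP_\xi*\dot\IP_{\xi,\gamma}$. Given $(q,\dot r)$ in the latter, a finite $F\subseteq\xi$ and $n$, there is $p\in\IP_\gamma$ below $(q,\dot r)$ with $p\res\xi\le_{F,n}q$.
\item[(L5)] If $p_{k+1}\le_{F_k,k}p_k$, where the finite sets $F_k$ increase and cover the supports of all $p_k$, then the conditions $p_k$ have a common extension.
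\item[(L6)] Cardinals are preserved, and each subset of $\w_1$ in $V_{\w_2}$ belongs to some $V_\delta$, $\delta<\w_2$. The Laver real added at coordinate $\delta$ eventually dominates all functions in $\w^\w\cap V_\delta$.
\end{itemize}

Let $\B=\mathcal P(\w^{<\w})\cap V$, and for $s\in\w^{<\w}$ let $[s]=\{t\in\w^{<\w}:s\subseteq t\}\in\B$. In each model under consideration, $K$ denotes the space of all ultrafilters on $\B$ in that model. We regard it as a closed subset of the Cantor cube $\mathcal P(\B)=2^\B$. The {\em trace} of $x\subseteq\B$ on a finite subalgebra $\A\subseteq\B$ is $x\cap\A$.

\begin{definition}
A set $D\subseteq\mathcal P(\B)\setminus K$ is {\em admissible} if
\begin{enumerate}
\item on each finite subalgebra, the traces of almost all $x\in D$ are ultrafilters;
\item for each $x\in D$ there is $\pi(x)\in\w^{\le\w}$ such that $[s]\in x\Leftrightarrow s\subseteq\pi(x)$ for all $s\in\w^{<\w}$.
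\end{enumerate}
\end{definition}

Admissibility is absolute, and $\pi(x)$ is also defined for $x\in K$. If $D$ is admissible, then $Y=K\cup D$ is compact. Moreover, each $x\in D$ is the only point of $Y$ with its trace on a suitable finite subalgebra, and the same subalgebra works in every extension.

Fix $\delta<\w_2$ and a $\IP_\delta$-name for an admissible set $D$. Let $\ell$ be the Laver real added at coordinate $\delta$. In models containing $V_{\delta+1}$, define the {\em height} of $x\in Y$ by
$$\hgt(x)=\sup\{k\in\w:[\ell\res k]\in x\}\le\w.$$
Points of $D$ have finite height, since $\ell\notin V_\delta$. We say that $x,y\in Y$ are {\em $m$-apart} if either they are distinct points of $K$ or, possibly after interchanging them,
\begin{equation}\label{eq:apart}
m<\hgt(x)<\w\quad\mbox{and}\quad\hgt(x)+3\le\hgt(y).
\end{equation}
In particular, a point of $D$ that is $m$-apart from some point has height $>m$.

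\begin{theorem}\label{t:apart}
If $\delta<\gamma\le\w_2$, then in $V_\gamma$ there are no parallel sequences $(x_n)$, $(y_n)$ in $Y$ such that $x_n,y_n$ are $n$-apart for every $n$.
\end{theorem}

The proof occupies the rest of the section. It is by induction on $\gamma$, simultaneously for all $\delta$ and $D$. In the next three lemmas we assume the theorem for all ordinals below $\gamma$.

\begin{lemma}\label{l:cluster} For $\xi<\gamma$ the following hold in $V_\xi$.
\begin{enumerate}
\item Every sequence of pairs of distinct points of $K$ has a cluster point off the diagonal. In particular, no injective sequence in $K$ converges.
\item If $\xi>\delta$, then every sequence of $m$-apart pairs has an $m$-apart cluster point.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $\xi>0$ use the inductive assumption with $\delta=0$ and $D=\emptyset$. For $\xi=0$ we have $C(K)\cong\ell_\infty$. For parallel sequences, the differences of the Dirac measures at $x_n$ and $y_n$ tend to zero weak$^*$. By the theorems of Grothendieck and Schur, they tend to zero weakly and then in the norm of $\ell_1(K)$. So $x_n=y_n$ for almost all $n$.
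\smallskip

2. Suppose first that infinitely many pairs satisfy \eqref{eq:apart}, up to interchange, with the same smaller height. This is a closed condition, so any of their cluster points will do. Otherwise, pass to a subsequence whose $n$th pair is $n$-apart. By the inductive assumption it has a cluster point off the diagonal. This point lies in $K^2$, since each point of $D$ is isolated and occurs in only finitely many of the pairs.
\end{proof}

Next we pull a pair of names back through one Laver real. Work in $V_\xi$, $\xi<\gamma$, with a forcing of the form $\IL*\dot{\mathbb Q}$, whose first factor adds the Laver real at coordinate $\xi$. If $\xi<\delta$, take $Y=K$. The stem and the nodes of a condition $q=(T,\dot r)$ are those of $T$, and an extension is {\em pure} if it has the same stem. For a node $t$ extending the stem, $q_t$ is obtained by keeping only the nodes comparable with $t$. Every statement is decided by a pure extension: first strengthen $\dot r$ so that it is forced to decide the statement, then apply (L1).

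Let $p$ force that $\dot x,\dot y\in Y$. For $q\le p$, let $\Lambda(q)$ be the set of pairs $(x,y)\in Y^2$, computed in $V_\xi$, such that for every finite subalgebra $\A$ some pure extension of $q$ forces
$$\dot x\cap\A=x\cap\A\quad\mbox{and}\quad\dot y\cap\A=y\cap\A.$$

\begin{lemma}\label{l:step} In this situation:
\begin{enumerate}
\item If $p$ forces that $\dot x,\dot y$ are distinct points of $K$, then $\Lambda(p)$ contains a pair of distinct points of $K$.
\item If $\xi>\delta$ and $p$ forces that $\dot x,\dot y$ are $m$-apart, then $\Lambda(p)$ contains an $m$-apart pair.
\item If $\xi=\delta$, the stem of $p$ has length $\le m$, and $p$ forces that $\dot x,\dot y$ are $m$-apart, then $\Lambda(p)$ contains a pair of distinct points of $K$.
\end{enumerate}
\end{lemma}

\begin{proof} We start with three observations.
\begin{itemize}
\item[(i)] $\Lambda(q)\ne\emptyset$, and $\Lambda(q')\subseteq\Lambda(q_t)$ if $q'\le q$ has stem $t$.
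\item[(ii)] If $q$ has stem $t$ and $z_j\in\Lambda(q_{t^\frown j})$ for infinitely many $j$, then the cluster points of $(z_j)$ belong to $\Lambda(q)$.
\item[(iii)] If $(x,y)\in\Lambda(q)$ and $x\in D$, then some pure extension of $q$ forces $\dot x=x$. The same holds for $y$.
\end{itemize}
For (i), note that a pure extension decides the traces of $\dot x,\dot y$ on a given $\A$, and that these are traces of points of $Y$ in $V_\xi$. Now use compactness; the inclusion is immediate. In (ii), infinitely many $z_j$ have the same traces on $\A$ as a given cluster point. The corresponding pure extensions of $q_{t^\frown j}$ can be glued into a pure extension of $q$ by taking the union of the trees and mixing the second coordinates. Statement (iii) holds because $x$ is determined by a single trace.

In each part of the lemma we shall call certain subsets of $Y^2$ {\em good}. Supersets of good sets will be good, and $\Lambda(p_t)$ will be good whenever $\Lambda(p_{t^\frown j})$ is good for infinitely many $j$. Then, to prove that $\Lambda(p)$ is good, it is enough to prove that
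\begin{equation}\label{eq:dense}
\mbox{below every pure extension $p'$ of $p$ there is $q$ such that $\Lambda(q)$ is good.}
\end{equation}
Indeed, suppose that $\Lambda(p)$ is not good. Removing finitely many successors at each node, we get a pure extension $p'$ such that $\Lambda(p_t)$ is not good for any node $t$ of $p'$ extending the stem. By (i), this contradicts \eqref{eq:dense}.
\smallskip

1. Call a set good if it contains a pair of distinct points of $K$. Goodness passes from infinitely many successors to a node by (ii) and Lemma~\ref{l:cluster}(1). Take $q\le p'$ forcing that a particular $b\in\B$ belongs to exactly one of $\dot x,\dot y$. By (i) and (iii), $\Lambda(q)$ is good.
\smallskip

2. Call a set good if it contains an $m$-apart pair, and use Lemma~\ref{l:cluster}(2). Some $q\le p'$ either forces that $\dot x,\dot y$ are distinct points of $K$ or, up to interchange, forces $\hgt(\dot x)=k$ and $\hgt(\dot y)\ge k+3$ for a particular $k>m$. In the first case apply part 1. In the second case, since $\ell\in V_\xi$, the two requirements concern traces on a fixed finite subalgebra. So every pair in $\Lambda(q)$ satisfies them.
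\smallskip

3. By pure decision, part 1 and symmetry, we may assume that $p$ forces \eqref{eq:apart}. Now $\ell$ is the generic real of the first factor. A condition with stem $t$ does not decide $\ell(|t|)$, so (iii) implies:
\begin{itemize}
\item[(iv)] If $q$ has stem $t$ and forces $\hgt(\dot x)>|t|$, then $\Lambda(q)\subseteq K\times Y$. Symmetrically for $\dot y$.
\end{itemize}
Call $\Lambda\subseteq Y^2$ good if there are $x\in Y$ and distinct $y,y'\in K$ such that each of the pairs $(x,y)$, $(x,y')$ belongs to $\Lambda$ or to the diagonal. Suppose that $(x_j,y_j,y'_j)$ are such triples for infinitely many successors of a node. By Lemma~\ref{l:cluster}(1) they have a cluster point $(x,y,y')$ with $y\ne y'$, and by (ii) it witnesses goodness at the node. If $\Lambda(p)$ is good, then one of $y,y'$ differs from $x$, and $x\in K$ by (iv), which is what we need. So it remains to verify \eqref{eq:dense}.

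We first find $k$ and $q\le p'$ such that $q\Vdash\hgt(\dot x)=k$ and the stem of $q$ has length $\le k+1$. Call a node $t$ of $p'$ {\em decided} if some pure extension of $p'_t$ decides $\hgt(\dot x)$. If the stem is decided, then we are done, because the value exceeds $m$. Otherwise some undecided node $t$ has infinitely many decided successors. (If not, the undecided nodes would contain a Laver subtree, below which no condition could decide $\hgt(\dot x)$.) Choose a value for each of these successors. No value occurs infinitely often, since gluing would make $t$ decided. So one of the values is at least $|t|$, which gives $q$ and $k$.

Extend the stem of $q$ to a node $t$ of length exactly $k+1$. Then $q$ forces $[t]\in\dot y\setminus\dot x$. Take $(x,y)\in\Lambda(q)$. We have $x\ne y$, and $y\in K$ by (iv). If $x\in K$, then $\Lambda(q)$ is good, with $y'=x$. If $x\in D$, take a pure extension $q'$ of $q$ forcing $\dot x=x$. For each successor $t^\frown j$ in $q'$ pick $(x,y_j)\in\Lambda(q'_{t^\frown j})$. Since $\hgt(\dot y)\ge k+3$ is forced, we have $[t^\frown j]\in y_j$, and $y_j\in K$ by (iv). So the points $y_j$ are distinct, and by Lemma~\ref{l:cluster}(1) they have two different cluster points. By (ii), $\Lambda(q')$ is good.
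\end{proof}

We return to the ground model $V$.

\begin{lemma}\label{l:sep}
Let $\eta\le\gamma$, $p\in\IP_\eta$, $n\in\w$, and let $F\subseteq\eta$ be finite. Assume one of the following:
\begin{enumerate}
\item[(a)] $p$ forces that $\dot x,\dot y$ are distinct points of $K$;
\item[(b)] $\delta\in F$ and $p$ forces that $\dot x,\dot y$ are $\dot m$-apart, where $\dot m$ is a $\IP_\delta$-name for an integer bounding the lengths of the nodes $p(\delta)\langle i\rangle$, $i\le n$.
\end{enumerate}
Then there are $q\le_{F,n}p$ and a finite subalgebra $\A\subseteq\B$ such that $q\Vdash\dot x\cap\A\ne\dot y\cap\A$.
\end{lemma}

\begin{proof}
We use induction on $|F|$. If $F=\emptyset$, then (a) holds, and we simply decide an element of $\B$ separating $\dot x$ from $\dot y$. Otherwise let $\xi=\max F$. In $V_\xi$, below $p\res\xi$, the rest of $p$ is a condition in $\IL*\dot\IP_{\xi+1,\eta}$. Split it into $p^0,\dots,p^n$ according to (L2). Lemma~\ref{l:step} gives $\IP_\xi$-names for pairs $(\dot x_i,\dot y_i)\in\Lambda(p^i)$. These are $\dot m$-apart if we are in case (b) and $\xi>\delta$, and are distinct points of $K$ otherwise.

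Apply the inductive hypothesis $n+1$ times. In case (b) with $\xi>\delta$ the nodes $p(\delta)\langle i\rangle$, $i\le n$, do not change in the process. We obtain $q'\le_{F\cap\xi,n}p\res\xi$ and a finite $\A$ such that $q'$ forces $\dot x_i\cap\A\ne\dot y_i\cap\A$ for all $i\le n$. By the definition of $\Lambda$, the condition $q'$ forces that each $p^i$ has a pure extension forcing $\dot x\cap\A\ne\dot y\cap\A$. Glue these extensions by (L2), and apply (L4) at $\xi+1$ to get $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:apart}] Suppose that there is a counterexample in $V_\gamma$.

\begin{claim}\label{cl:normal}
There are parallel sequences $(x_n)$, $(y_n)$ in $Y$ and a cluster point $w\in K$ of $(x_n)$ such that, for every $m$, any two entries of the list $w,x_m,y_m,x_{m+1},y_{m+1},\dots$ are $m$-apart.
\end{claim}

\begin{proof}
Passing to a subsequence and using symmetry, we have two cases.

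In the first, all the points belong to $K$. If some point occurs in infinitely many pairs, then its partners contain an injective convergent sequence, and we use the even and odd terms of that sequence instead. So we may assume that the pairs are disjoint. Take any cluster point $w$ of $(x_n)$ and discard the pair containing it, if there is one.

In the second case, each pair $(x_n,y_n)$ satisfies \eqref{eq:apart} with $m=n$. All cluster points of $(x_n)$ have height $\w$ and hence belong to $K$. If infinitely many $y_n$ have finite height, then we thin out so that $\hgt(y_n)+3\le\hgt(x_{n+1})$ for all $n$, and any cluster point works. Otherwise we may assume that all $y_n$ are points of $K$ of height $\w$, that $\hgt(x_n)+3\le\hgt(x_{n+1})$, and that $(y_n)$ is injective or constant. If it is injective, choose $w$ and discard the pair containing it. If it is constant, use the pairs $(x_{2n},x_{2n+1})$.
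\end{proof}

Let $p_0\in\IP_\gamma$ force that $\dot x_n,\dot y_n,\dot w$ are as in Claim~\ref{cl:normal}. We build conditions $p_{k+1}\le_{F_k,k}p_k$, where $\delta\in F_0$ and the sets $F_k$ are chosen by the usual bookkeeping for (L5). At the same time we choose finite subalgebras $\A_k$ and elements $a_k,b_k\in\A_k$ so that the sets $a_0,b_0,a_1,b_1,\dots$ are pairwise disjoint and $p_{k+1}$ forces:
\begin{itemize}
\item[(A)] $a_k\cup b_k\notin\dot w$;
\item[(B)] if the traces on $\A_k$ of all $\dot x_n,\dot y_n$ with $n\ge k$ are ultrafilters, then $a_k\in\dot x_n$ and $b_k\in\dot y_n$ for some $n\ge k$.
\end{itemize}

At step $k$ let $c\in\B$ be the complement of $\bigcup_{i<k}(a_i\cup b_i)$, and let $N=(k+1)^{|F_k|}$. Let $\dot m\ge k$ be a $\IP_\delta$-name bounding the lengths of $p_k(\delta)\langle i\rangle$, $i\le k$. By (A), $p_k$ forces $c\in\dot w$, and hence $c\in\dot x_n\cap\dot y_n$ for infinitely many $n$. Choose names for $3N$ different such indices $n\ge\dot m$. Together with $\dot w$, the corresponding pairs form a tuple of $6N+1$ points that are pairwise $\dot m$-apart.

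Repeated use of Lemma~\ref{l:sep} gives a $\le_{F_k,k}$-extension of $p_k$ and a finite subalgebra $\A_k\ni c$ on which these points are forced to have distinct traces. By (L3), a further $\le_{F_k,k}$-extension $p_{k+1}$ leaves at most $N$ possible values for the tuple of traces. Identify ultrafilters on $\A_k$ with atoms. Reserve the at most $N$ atoms that can be the trace of $\dot w$.

Now go through those possible values in which all the traces are ultrafilters. In each of them choose one of the $3N$ pairs, so that its two atoms are neither reserved nor chosen before. This can be done, because at most $N+2(N-1)$ atoms are forbidden and each occurs at most once in the tuple. All chosen atoms lie below $c$. Let $a_k$ and $b_k$ be the unions of the first and of the second atoms of the chosen pairs, respectively. Then (A) and (B) hold.

The construction takes place in $V$, so $a=\bigcup_ka_k$ belongs to $\B$. Pass to a generic extension in which a common extension of all $p_k$ belongs to the generic filter. Let $D_k$ be the finite set of points of $D$ whose trace on the algebra generated by $\A_k\cup\{a\}$ is not an ultrafilter. The sequence $(D_k)$ belongs to $V_\delta$. By (L6), for almost all $k$ the number $\ell(k)$ exceeds $\pi(x)(k)$ for every $x\in D_k$ for which the latter is defined. For such $k$ all points of $D_k$ have height $\le k$, so $x_n,y_n\notin D_k$ for $n\ge k$. By (B), for some $n\ge k$ we have $a_k\in x_n$ and $b_k\in y_n$, and therefore $a\in x_n\setminus y_n$. This happens for infinitely many $n$, so the sequences are not parallel, a contradiction.
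\end{proof}

\section{A compact space which is not a Higson corona}\label{s:example}

\begin{theorem}\label{t:Laver}
In the Laver model, the Stone space $K$ of the algebra $\mathcal P(\w)\cap V$ is separable, zero-dimensional and of weight $\w_1$. It is not homeomorphic to the Higson corona of any coarse space whose balls are finite.
\end{theorem}

\begin{proof}
We identify the algebra with $\B$. It has cardinality $\w_1$, and the principal ultrafilters are dense in $K$. Suppose that $H=X\cup K$ is the Higson compactification of a coarse space $(X,\E)$ with finite balls.

Every neighborhood of $K$ in $H$ is cofinite. Hence for each $b\in\B$ there is a clopen set $\Phi(b)\subseteq H$ with $\Phi(b)\cap K=\{z\in K:b\in z\}$. By recursion we arrange that $\Phi([\emptyset])=H$ and that the sets $\Phi([s^\frown j])$, $j\in\w$, are disjoint subsets of $\Phi([s])$. The map
$$e:H\to\mathcal P(\B),\qquad e(x)=\{b\in\B:x\in\Phi(b)\},$$
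is continuous and is the identity on $K$. For a finite subalgebra $\A$, the points $x$ for which $e(x)\cap\A$ is not an ultrafilter form a closed set missing $K$, that is, a finite set. Thus $D=e(X)\setminus K$ is admissible and $|D|\le\w_1$. Being coded by a subset of $\w_1\times\B$, it belongs to some $V_\delta$ with $\delta<\w_2$. We use the real $\ell$ and the height associated with this $\delta$.

Put $\theta(k)=\sin\sqrt k$ for $k\in\w$ and $\theta(\w)=0$. Define $f:X\to\IR$ by $f(x)=\theta(\hgt(e(x)))$.

\begin{claim} The function $f$ is slowly oscillating. \end{claim}

\begin{proof}
Otherwise there are $E\in\E$, $\e>0$, distinct points $x_n\in X$ and points $y_n\in E[x_n]$ with $|f(x_n)-f(y_n)|\ge\e$. The characteristic functions of the sets $\Phi(b)\cap X$ are slowly oscillating, so $(e(x_n))$ and $(e(y_n))$ are parallel. The heights of $e(x_n)$ and $e(y_n)$ differ; let $k_n$ be the smaller one. Each set $[\ell\res(k+1)]$ separates only finitely many of the pairs, so $k_n\to\infty$. As $\theta(k+1)-\theta(k)\to0$, the larger height is at least $k_n+3$ for almost all $n$. A subsequence now contradicts Theorem~\ref{t:apart}.
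\end{proof}

So $f$ has a continuous extension $\bar f$ to $H$. For $k\in\w$ the set $\{x\in H:\hgt(e(x))=k\}$ is clopen, and hence $\bar f=\theta(k)$ on it. Approximate $\bar f\res K$ within $\frac15$ by a locally constant function with rational values. Let $g:\w^{<\w}\to\IR$ be the restriction of this approximation to the principal ultrafilters. It has finitely many values and its fibers belong to $\B$, so $g\in V$.

If $s\not\subseteq\ell$, then all principal ultrafilters containing $[s]$ have the same height, and $\mathrm{diam}\,g([s])\le\frac25$. If $s\subseteq\ell$, then all finite heights $\ge|s|$ occur among them, and $\mathrm{diam}\,g([s])>1$. Therefore $\ell$ can be recovered from $g$. This gives $\ell\in V$, which is false.
\end{proof}

\section{Recognizing Higson and binary coronas of weight $\w_1$}\label{s:final}

Combining Theorem~\ref{t:BP} with Theorems~\ref{t:b}, \ref{t:two} and~\ref{t:card}, we obtain the positive results stated in the Introduction.

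\begin{corollary}\label{c:binary}
Every zero-dimensional compact space of weight $\le\w_1$ is the binary corona of a finitary coarse structure on $\w$.
\end{corollary}

\begin{corollary}\label{c:Higson}
A compact space $K$ is the Higson corona of a finitary coarse structure on $\w$ in each of the following cases:
\begin{enumerate}
\item $w(K)\le\w_1=\mathfrak b$;
\item $|K|\le\w_1$.
\end{enumerate}
\end{corollary}

\begin{remark}
By \cite[Theorem 6.5]{BP}, these coarse structures can be taken cellular under the equality $\as=\mathfrak c$ considered there, which follows from $\mathfrak b=\mathfrak c$. In particular, we recover the CH results \cite[Corollaries 9.9 and 9.10]{BP}. The bound $\w_1$ in Corollary~\ref{c:binary} cannot be raised in ZFC, since remainders of $\w$ have weight $\le\mathfrak c$.
\end{remark}

The three statements in the next corollary were asked about in \cite[Problem 9.13]{BP}, \cite[Problem 9.14]{BP} and \cite[Question 1]{DH}, respectively.

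\begin{corollary}
If ZFC is consistent, then each of the following statements is independent of it:
\begin{enumerate}
\item every compact space of weight $\le\w_1$ is an $\IR$-soft corona;
\item the remainder of every compactification of $\w$ is an $\IR$-soft corona;
\item every separable compact space is the remainder of a soft compactification of $\w$.
\end{enumerate}
\end{corollary}

\begin{proof}
Soft compactifications are $\IR$-soft by \cite[Proposition 7.2]{BP}. Under CH all the spaces involved have weight $\le\w_1$, so the three statements hold by \cite{DH}. In the Laver model, the space of Theorem~\ref{t:Laver} is a remainder of $\w$ by Lemma~\ref{l:rich}, and it refutes all three.
\end{proof}

\begin{remark}
By Theorem~\ref{t:two}, the space of Theorem~\ref{t:Laver} is a $\two$-soft corona which is not an $\IR$-soft corona. Also, $\mathrm{cov}(\mathcal N)=\mathrm{non}(\mathcal N)=\w_1$ in the Laver model \cite[\S11.7]{Blass}. Hence, for a cardinal $\mathfrak x$ of Cicho\'n's diagram, the hypothesis of Theorem~\ref{t:b} can be replaced by $\mathfrak x=\w_1$ exactly when $\mathfrak b\le\mathfrak x$ is provable in ZFC.
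\end{remark}

We have not determined whether a counterexample exists in every model of $\mathfrak p=\w_1<\mathfrak b$.

\begin{problem}
Suppose that all compact spaces of weight $\le\w_1$ are $\IR$-soft coronas. Must $\mathfrak b=\w_1$ or $\mathfrak p>\w_1$ hold?
\end{problem}

\end{document}
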